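\documentclass[a4paper,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Del}{\mathrm{Del}}
\newcommand{\Alf}{\mathrm{Alf}}
\newcommand{\Cech}{\check{\mathrm{C}}}
\newcommand{\DelC}{\mathrm{Del}\check{\mathrm{C}}}
\newcommand{\cR}{\check{R}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Hg}{\mathsf{H}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Chromatic Alpha Complexes without General Position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The discrete Morse theory of chromatic alpha complexes has so far required points in general position.
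We show that for every finite chromatic set, the radius function has a discrete gradient with one critical simplex per critical point of the distance function, which is the minimum possible.
We also prove that the chromatic alpha complex collapses onto the alpha complex, which answers a question of Cultrera di Montesano, Draganov, Edelsbrunner, and Saghafian.
For $n$ points in $\R^d$, with $d$ and the number of colors fixed, a gradient that in addition respects all color subcomplexes needs only $O(n^{\lceil d/2\rceil})$ critical simplices, and this bound is tight.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}

This paper studies the combinatorial structure of the complexes that describe how differently colored point sets interact.
We are guided by questions such as: ``which simplices of a chromatic alpha complex are needed to explain its topology?'', ``can the others be removed by collapses?'', and ``do the answers survive when many points lie on a common sphere?''.
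The last question is relevant whenever the points are pixel centers or sites of a lattice.

\smallskip
Chromatic alpha complexes were introduced for two colors by Reani and Bobrowski \cite{ReBo23}, and for any number of colors by Cultrera di Montesano, Draganov, Edelsbrunner, and Saghafian \cite{CDES22}, who use them to define a \emph{$6$-pack} of persistence diagrams.
The main structural result of the latter paper says that the radius function on the chromatic Delaunay complex is generalized discrete Morse, provided the points are \emph{chromatically generic} \cite[Theorem~4.6]{CDES22}.
It yields a gradient that pairs simplices of equal radius and leaves unpaired only those that change the topology.
The theorem as stated fails without genericity: four points suffice to produce a level set that does not split into disjoint maximal intervals \cite[Section~4.3]{CDES22}.

\smallskip
We prove that the gradient exists nevertheless.
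For every finite set, every coloring, and arbitrary weights, there is a gradient that preserves the chromatic radius as well as the \v{C}ech radius and has exactly one critical $k$-simplex for each critical point of index $k$ of the distance function.
No gradient that preserves the chromatic radius has fewer (Theorem~\ref{thm:optimal}).
For example, the chromatic Delaunay complex of the vertices of a regular $n$-gon has $2^n-1$ simplices, of which $2n+1$ are critical.
The continuous counterpart for one color is due to Arnal \cite{Arn24}, who shows that the distance to any finite set is a topological Morse function.

\smallskip
Our second topic is collapsibility.
Bauer and Edelsbrunner \cite{BaEd17} collapse the \v{C}ech complex of a generic set onto its Delaunay--\v{C}ech complex and further onto its alpha complex.
If the coloring $\psi$ refines the coloring $\chi$, the chromatic versions of these complexes are related by the inclusions
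\begin{equation}
\label{eq:diagram}
\begin{tikzcd}
\Alf_r(\psi) \arrow[r,hook] & \DelC_r(\psi) \arrow[r,hook] & \Cech_r(A) \\
\Alf_r(\chi) \arrow[r,hook] \arrow[u,hook] & \DelC_r(\chi) \arrow[r,hook] \arrow[u,hook] & \Cech_r(A). \arrow[u,equal]
\end{tikzcd}
\end{equation}
Section~6 of \cite{CDES22} asks for collapses along the rows, and for a collapse of the chromatic alpha complex onto the alpha complex, which is the left column with $\chi$ constant.
Natarajan, Chaplin, Brown, and Jimenez \cite{NCBJ24} extend the Morse property to a larger class of filtrations and, assuming general position, obtain collapses along the rows and the middle column.
They leave the left column open and point out that their method does not reach it.
We show that every inclusion in \eqref{eq:diagram} is realized by a collapse, for every finite set, and compatibly with all color subcomplexes (Theorems~\ref{thm:merge} and \ref{thm:uniform}).
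For the rows and the middle column, the gradient can be chosen independently of the radius, while for the left column this is impossible in general (Proposition~\ref{prop:example}).

\smallskip
The $6$-pack depends on the color subcomplexes, so a gradient that is to simplify it should also preserve the colors of the simplices.
We construct such a gradient with $O(n^{\lceil d/2\rceil})$ critical simplices for $n$ points in $\R^d$ and a constant number of colors.
For generic sets, we list the critical simplices and show that their number is the minimum possible (Theorem~\ref{thm:color}).
The same tight bound follows for the number of points in a $6$-pack (Corollary~\ref{cor:sixpack}).
For the chromatic Delaunay complex itself, this bound holds in expectation if the coloring is random \cite{BCDES22}, but it fails in the worst case, already for two colors in the plane.

\smallskip
The method is to enlarge convex sets slightly, which keeps their nerve, and to sweep the result.
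Sweeping convex sets to find collapses goes back to Wegner \cite{Weg75}.
It was adapted to covers with convex union by Chen, Frick, and Shiu \cite{CFS19} and by Jeffs and Novik \cite{JeNo21}, who also thicken some of the sets, and to covers that evolve in time by Attali and Lieutier \cite{AtLi15}.
Relaxed Voronoi domains appear in the work of de Silva \cite{deS08}.

\smallskip \noindent \textbf{Outline.}
Section~\ref{sec:2} fixes the notation and recalls discrete gradients.
Section~\ref{sec:3} proves the collapses.
Section~\ref{sec:4} constructs the optimal gradient of the radius function.
Section~\ref{sec:5} treats gradients that preserve colors.
Section~\ref{sec:6} lists open questions.

\section{Complexes and Gradients}
\label{sec:2}

In this section, we define the complexes and collect the tools used in the proofs.

\subsection{Chromatic Complexes}
\label{sec:2.1}

Let $A\subseteq\R^d$ be a set of $n\ge1$ points, and $\chi\colon A\to\sigma=\{0,1,\ldots,s\}$ a coloring.
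For $\rho\subseteq\sigma$, we write $A_\rho=\chi^{-1}(\rho)$.
We allow weights, $w\colon A\to\R$, and set $\pi_a(x)=\|x-a\|^2-w(a)$; the unweighted case is $w=0$.
Note that every difference $\pi_a-\pi_b$ is affine.
The \emph{ball} and the \emph{chromatic Voronoi domain} of $a\in A$ are
\[
B_r(a)=\{x\mid \pi_a(x)\le r^2\},\qquad
V^\chi_a=\{x\mid \pi_a(x)\le\pi_b(x)\text{ whenever }\chi(b)=\chi(a)\},
\]
in which $r^2$ may be any real number.
A \emph{simplex} is a non-empty set $\nu\subseteq A$.
We put $V^\chi_\nu=\bigcap_{a\in\nu}V^\chi_a$ and $f_\nu=\max_{a\in\nu}\pi_a$, and define
\begin{equation}
\label{eq:radii}
R_\chi(\nu)=\min_{x\in V^\chi_\nu}f_\nu(x),\qquad \cR(\nu)=\min_{x\in\R^d}f_\nu(x),
\end{equation}
with $R_\chi(\nu)=\infty$ if $V^\chi_\nu$ is empty.
For $w=0$, these are the squares of the radius function in \cite{CDES22} and of the radius of the smallest enclosing sphere.
Since $f_\nu$ is strictly convex and grows to infinity, both minimizers are unique.
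We call the second one the \emph{center} of $\nu$, denoted $y(\nu)$.
It is characterized by $0$ being a subgradient of $f_\nu$; that is:
\begin{equation}
\label{eq:center}
(\cR(\nu),y(\nu))=(t,z)\quad\Longleftrightarrow\quad f_\nu(z)\le t\ \text{ and }\ z\in\conv\{a\in\nu\mid\pi_a(z)=t\}.
\end{equation}

The \emph{chromatic Delaunay complex}, $\Del(\chi)$, consists of the simplices with $R_\chi<\infty$.
As in \cite{CDES22}, it is the nerve of the domains even if the points are in special position.
The \emph{chromatic alpha}, \emph{\v{C}ech}, and \emph{chromatic Delaunay--\v{C}ech complexes} are
\[
\Alf_r(\chi)=\{\nu\mid R_\chi(\nu)\le r^2\},\qquad
\Cech_r(A)=\{\nu\mid\cR(\nu)\le r^2\},\qquad
\DelC_r(\chi)=\Del(\chi)\cap\Cech_r(A).
\]
The first is the nerve of the sets $B_r(a)\cap V_a^\chi$.
Given a subcomplex, $\Gamma$, of the simplex on $\sigma$, the \emph{$\Gamma$-subcomplex} of any of these complexes consists of its simplices with $\chi(\nu)\in\Gamma$.
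A coloring $\psi$ \emph{refines} $\chi$ if $\psi(a)=\psi(b)$ implies $\chi(a)=\chi(b)$.
In this case $\cR\le R_\psi\le R_\chi$, which gives \eqref{eq:diagram}.
For a constant coloring, we write $R_A$, $\Del(A)$, and $\Alf_r(A)$.
For an injective coloring, we get $\cR$, the full simplex on $A$, and $\Cech_r(A)$.

\begin{definition}
\label{dfn:critical}
For non-empty $B\subseteq A$ and $z\in\R^d$, let $N_B(z)$ be the set of points $a\in B$ that minimize $\pi_a(z)$.
We call $z$ a \emph{critical point} of $B$ if it lies in the relative interior of $\conv N_B(z)$.
Its \emph{index} is the dimension of this polytope, and its \emph{value} is $\min_{a\in B}\pi_a(z)$.
\end{definition}

For $w=0$, these are the topological critical points of the distance function, with their indices \cite{Arn24}.
We call $A$ \emph{generic} if, for all $z$ and $t$, the points $a\in A$ with $\pi_a(z)=t$ are affinely independent.
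For $w=0$, this is the conventional condition \cite[Definition~2.1]{CDES22}, which is weaker than chromatic genericity.
It will only play a role in Section~\ref{sec:5}.

\subsection{Discrete Gradients}
\label{sec:2.2}

Let $\mathcal F$ be a family of subsets of $A$.
A \emph{gradient} on $\mathcal F$ is a collection of disjoint pairs of members, $\mu\subset\nu$ with $\#\nu=\#\mu+1$, that is acyclic: there is no cyclic sequence of two or more distinct pairs, $(\mu_i,\nu_i)$, in which each $\mu_{i+1}$ is a facet of $\nu_i$.
The unpaired members are \emph{critical}.
The gradient \emph{preserves} a function if the function agrees on the two members of each pair, and it \emph{preserves colors} if it preserves $\nu\mapsto\chi(\nu)$.
A map from $\mathcal F$ to a poset is \emph{monotonic} if it respects inclusion.
We use the following standard facts; see Forman \cite{For98} and Kozlov \cite[Chapter~11]{Koz08}.
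\begin{enumerate}[(F1)]
\item If $\nu\in\mathcal F$ implies $\nu\setminus\{c\}\in\mathcal F$ and $\nu\cup\{c\}\in\mathcal F$, for a fixed point $c$, then these pairs form a gradient without critical members. We refer to it as \emph{toggling} $c$.
\item Given a gradient on each fiber of a monotonic map, their union is a gradient.
\item The pairs and critical simplices of a gradient on a simplicial complex can be ordered so that every initial segment is a subcomplex. If $L\subseteq K$ are simplicial complexes and $K\setminus L$ has a gradient without critical simplices, then $K$ collapses onto $L$, denoted $K\searrow L$.
\item A gradient on $K\setminus L$ has at least $\operatorname{rank}\Hg_k(K,L)$ critical $k$-simplices. If it has only one critical simplex, and $k$ is its dimension, then this rank is $1$.
\end{enumerate}
If the gradient of a collapse preserves colors, then it restricts to a collapse of the $\Gamma$-subcomplexes for every $\Gamma$.
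We certify minimality as follows.

\begin{lemma}
\label{lem:minimal}
Put two simplices of $\Del(\chi)$ in the same class if the first problem in \eqref{eq:radii} has the same value and the same minimizer for both.
Suppose a gradient on $\Del(\chi)$ preserves $R_\chi$ and has at most one critical simplex per class.
Then no gradient that preserves $R_\chi$ has fewer critical simplices in any dimension.
The same holds if the classes are subdivided according to $\chi(\nu)$ and all gradients are required to preserve colors.
\end{lemma}
\begin{proof}
If $\mu\subseteq\nu$ and $R_\chi(\mu)=R_\chi(\nu)$, then the minimizer for $\nu$ is also the unique minimizer for $\mu$.
Hence, every gradient under consideration restricts to each class.
Moreover, the classes are the fibers of a monotonic map, so each is of the form $K\setminus L$.
By (F4), if one gradient has a single critical simplex in a class, then every other has a critical simplex of the same dimension in this class.
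\end{proof}

\subsection{Lexicographic Minima}
\label{sec:2.3}

Let $C\subseteq\R^m$ be closed and convex, and $G$ a possibly empty list of convex functions on $\R^m$.
The \emph{solution} of the problem $(G,C)$ is the point $x\in C$ for which the vector $(G(x),x)$ is lexicographically smallest, and this vector is the \emph{key} of the problem.
The solution exists if $C$ is non-empty and compact, and it is unique whenever it exists.
Shrinking $C$ or increasing the functions cannot decrease the key.
In particular, $\nu\mapsto(\cR(\nu),y(\nu))$ is monotonic.

\begin{lemma}
\label{lem:local}
A point that solves $(G,C)$ within one of its neighborhoods is the solution.
Hence, two problems whose sets and functions agree near the solution of one of them have the same key.
\end{lemma}
\begin{proof}
Suppose $x'\in C$ has a smaller vector than $x$, and let $x_\theta=(1-\theta)x+\theta x'$ with $0<\theta\le1$.
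By convexity, the vector of $x_\theta$ is componentwise at most $(1-\theta)(G(x),x)+\theta(G(x'),x')$, which is lexicographically smaller than $(G(x),x)$.
Now let $\theta$ go to $0$.
\end{proof}

\section{Chromatic Complexes Collapse}
\label{sec:3}

The purpose of this section is to turn all inclusions in \eqref{eq:diagram} into collapses.
We begin with the left column, which follows from a statement about arbitrary convex covers.

\subsection{Shrinking a Convex Cover}
\label{sec:3.1}

By the Nerve Theorem, shrinking the sets of a convex cover does not affect the homotopy type of the nerve as long as the union stays the same.
The next result strengthens this to a collapse.

\begin{theorem}
\label{thm:shrink}
Let $C'_a\subseteq C_a$, for $a\in A$, be possibly empty compact convex sets in $\R^d$ such that $\bigcup_{\chi(a)=j}C'_a=\bigcup_{\chi(a)=j}C_a$ for every color $j$.
Then the nerve of the $C_a$ collapses onto the nerve of the $C_a'$, by a gradient that preserves colors.
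\end{theorem}
\begin{proof}
Replacing the sets one at a time keeps the union of each color.
By (F2), we may therefore assume $C_a'=C_a$ for all points but one, which we call $p$.
Let $K'\subseteq K$ be the two nerves, and note that every simplex in $K\setminus K'$ contains $p$.
Set $D_p=C_p$, and for $a\neq p$ let $D_a$ be the closed $\varepsilon$-neighborhood of $C_a$.
By compactness, we can choose $\varepsilon>0$ so that substituting $D_a$ for $C_a$, for all $a\ne p$, changes neither nerve.
Let $g$ be the distance to $C'_p$, or the constant $1$ if $C_p'$ is empty, and write $D_\nu=\bigcap_{a\in\nu}D_a$.
A simplex $\nu\ni p$ belongs to $K\setminus K'$ iff $D_\nu$ is non-empty and $g$ is positive on it.

\smallskip
The key of $(g,D_\nu)$ is monotonic on $K\setminus K'$.
Consider one of its fibers, and let $x$ be the common solution.
Since $x\in C_p\setminus C_p'$, the hypothesis gives a point $c\ne p$ with $\chi(c)=\chi(p)$ and $x\in C_c$.
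Then $x$ lies in the interior of $D_c$, so for every $\nu$ in the fiber, $D_{\nu\setminus\{c\}}$ and $D_{\nu\cup\{c\}}$ agree near $x$.
By Lemma~\ref{lem:local}, both simplices have the same key as $\nu$, so both belong to $K\setminus K'$ and to the fiber.
We toggle $c$, which preserves colors because $p$ is always present.
The claim follows from (F1) to (F3).
\end{proof}

\begin{theorem}
\label{thm:merge}
Let $A\subseteq\R^d$ be any finite set, and let $\psi$ refine $\chi$.
For every $r$, we have $\Alf_r(\psi)\searrow\Alf_r(\chi)$, by a gradient that preserves the colors given by $\chi$.
In particular, $\Alf_r(\chi)\searrow\Alf_r(A)$.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:shrink} to $C_a=B_r(a)\cap V^\psi_a$ and $C_a'=B_r(a)\cap V^\chi_a$.
In both families, the union over a color class of $\chi$ is the union of the balls of this class.
\end{proof}

\subsection{Pairing Simplices with Different Radii}
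\label{sec:3.2}

For the remaining inclusions, we want a gradient that does not depend on $r$.
As in the pairing lemmas of \cite{BaEd17,NCBJ24}, we look for a vertex that affects neither of two optimization problems.
These papers find it through dual variables, whose uniqueness depends on genericity.
We relax the Voronoi domains instead.

\begin{lemma}
\label{lem:pairing}
Let $\psi$ refine $\chi$.
The family of simplices $\nu\in\Del(\psi)$ with $\cR(\nu)<R_\chi(\nu)$ has a gradient without critical simplices that preserves $\cR$, $R_\chi$, and the colors given by $\chi$.
\end{lemma}
\begin{proof}
Define the \emph{excess} of a simplex at a point by
\[
e^\chi_\nu(x)=\max\{\pi_a(x)-\pi_b(x)\mid a\in\nu,\ b\in A,\ \chi(b)=\chi(a)\},
\]
and similarly for $\psi$.
This function is convex, piecewise linear, and non-negative, so it attains its minimum on every non-empty polyhedron.
Its zero set is $V^\chi_\nu$, and $e^\psi_\nu\le e^\chi_\nu$.
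Let $\varepsilon>0$ be smaller than every positive number among the minima of the $e^\chi_\nu$ and $e^\psi_\nu$.
Then $P_\nu=\{x\mid e^\psi_\nu(x)\le\varepsilon\}$ is non-empty iff $\nu\in\Del(\psi)$.
For such $\nu$, let $(S,T,x)$ be the key of the problem
\begin{equation}
\label{eq:relaxed}
\big((\max\{\varepsilon,e^\chi_\nu\},\,f_\nu),\ P_\nu\big).
\end{equation}
We have $S=\varepsilon$ iff $\nu\in\Del(\chi)$, and in this case $T$ is the minimum of $f_\nu$ subject to $e^\chi_\nu\le\varepsilon$.
As $\varepsilon$ goes to $0$, this minimum converges to $R_\chi(\nu)$, because the minimizers stay in the compact set $\{f_\nu\le R_\chi(\nu)\}$ and accumulate only in $V^\chi_\nu$.
We fix $\varepsilon$ so that $|T-R_\chi(\nu)|$ is less than half the smallest gap between distinct values of $\cR$ and $R_\chi$, for all $\nu\in\Del(\chi)$.
Then $(S,T)$ determines $R_\chi(\nu)$, and
\begin{equation}
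\label{eq:equal}
S=\varepsilon\ \text{ and }\ T=\cR(\nu)\quad\Longrightarrow\quad R_\chi(\nu)=\cR(\nu).
\end{equation}

Write $u=\cR(\nu)$, $y=y(\nu)$, and $m_j=\max\{\pi_a(x)\mid a\in\nu,\ \chi(a)=j\}$, which is $-\infty$ if $j\notin\chi(\nu)$.
The vector $\kappa(\nu)=(S,T,x,u,y,m_0,\ldots,m_s)$ is monotonic on $\Del(\psi)$ in the lexicographic order, and it determines $\cR(\nu)$, $R_\chi(\nu)$, and $\chi(\nu)$.
By (F1) and (F2), it suffices to find a point to toggle in each fiber of $\kappa$ with $\cR<R_\chi$.
Call $c\in A$ \emph{free} if
\[
\text{(i) }\ \pi_c(x)<m_{\chi(c)},\qquad\text{(ii) }\ x\in V^\psi_c,\qquad\text{(iii) }\ \pi_c(y)<u.
\]
These conditions depend only on the fiber.

\smallskip
\emph{A free point can be toggled.}
Put $\nu^-=\nu\setminus\{c\}$ and $\nu^+=\nu\cup\{c\}$.
By (i), some $a\in\nu^-$ with $\chi(a)=\chi(c)$ satisfies $\pi_c<\pi_a$ near $x$.
Hence $f_{\nu^-}=f_{\nu^+}$ and $e^\chi_{\nu^-}=e^\chi_{\nu^+}$ near $x$.
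By (ii), $e^\psi_{\{c\}}(x)=0<\varepsilon$, so $P_{\nu^-}$ and $P_{\nu^+}$ agree near $x$.
In particular, both simplices belong to $\Del(\psi)$, and by Lemma~\ref{lem:local} they share $(S,T,x)$.
By (iii), $f_{\nu^-}=f_{\nu^+}$ near $y$, so they share $(u,y)$.
By (i), they share the $m_j$.

\smallskip
\emph{A free point exists if $\cR(\nu)<R_\chi(\nu)$.}
Call a pair $(a,c)\in\nu\times A$ \emph{active} if
\[
\chi(a)=\chi(c)\ \text{ and }\ \pi_a(x)-\pi_c(x)=S,\qquad\text{or}\qquad
\psi(a)=\psi(c)\ \text{ and }\ \pi_a(x)-\pi_c(x)=\varepsilon .
\]
In both cases, $c$ satisfies (i).
It also satisfies (ii): since $e^\chi_\nu(x)\le S$ and $e^\psi_\nu(x)\le\varepsilon$, the value $\pi_c(x)$ is smallest within the $\chi$-class of $c$ in the first case, and within its $\psi$-class in the second.
Suppose no point is free.
Then (iii) fails for every active pair, so
\begin{equation}
\label{eq:descent}
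\pi_a(y)-\pi_c(y)\le u-u=0<\pi_a(x)-\pi_c(x).
\end{equation}
If $x\neq y$, a short step from $x$ toward $y$ decreases the affine function $\pi_a-\pi_c$ of every active pair.
It thus stays in $P_\nu$ and does not increase $\max\{\varepsilon,e^\chi_\nu\}$.
It also strictly decreases $f_\nu$, whose unique minimizer is $y$, which contradicts that $x$ solves \eqref{eq:relaxed}.
So $x=y$ and $T=u$, and \eqref{eq:descent} shows that there is no active pair.
This implies $e^\chi_\nu(x)<S$ and therefore $S=\varepsilon$.
By \eqref{eq:equal}, we get $R_\chi(\nu)=\cR(\nu)$, a contradiction.
\end{proof}

\begin{theorem}
\label{thm:uniform}
Let $A\subseteq\R^d$ be any finite set, and let $\psi$ refine $\chi$.
A single gradient, which preserves the colors given by $\chi$, induces collapses $\DelC_r(\psi)\searrow\DelC_r(\chi)\searrow\Alf_r(\chi)$ for all $r$.
In particular, $\Cech_r(A)\searrow\DelC_r(\chi)\searrow\Alf_r(\chi)$.
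\end{theorem}
\begin{proof}
The two differences consist of the simplices in $\Del(\psi)$ with $\cR\le r^2$ and $R_\chi=\infty$, and with $\cR\le r^2<R_\chi<\infty$, respectively.
Both are unions of pairs of the gradient in Lemma~\ref{lem:pairing}.
For the last statement, let $\psi$ be injective.
\end{proof}

\subsection{Dependence on the Radius}
\label{sec:3.3}

In contrast to Theorem~\ref{thm:uniform}, the gradient in Theorem~\ref{thm:merge} depends on $r$.
That the pairing method does not extend to this inclusion was already noted in \cite{NCBJ24}.
We include a short example that rules out every gradient independent of $r$.

\begin{proposition}
\label{prop:example}
There is a bi-chromatic set of four unweighted points in $\R^2$ for which no gradient on $\Del(\chi)$ has the property that $\Alf_r(\chi)\setminus\Alf_r(A)$ is a union of pairs for all $r$.
\end{proposition}
\begin{proof}
Let $a=(-5,0)$ and $b=(5,0)$ be blue, and let $c=(4,1)$ and $c'=(0,3)$ be orange.
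At the point $(0,h)$ of the bisector of $a$ and $b$, we have $\pi_a=\pi_b=h^2+25$, $\pi_c=h^2-2h+17$, and $\pi_{c'}=h^2-6h+9$.
This gives
\[
\begin{array}{c|ccc}
 & ab & abc & abc'\\ \hline
R_\chi & 25 & 29 & 25\\
R_A & 41 & 41 & \infty
\end{array}
\]
For $r^2=25$, the difference of the two complexes contains $ab$ but none of $a$, $b$, $abc$, so $ab$ must be paired with $abc'$.
For $r^2=41$, the difference contains $abc'$ but not $ab$.
\end{proof}

\noindent\emph{Remark.}
The relations used in the proof persist under small perturbations of the points, so the obstruction is not caused by special position.

\section{Chromatic Radius Functions Have Optimal Gradients}
\label{sec:4}

With $\psi$ injective, Lemma~\ref{lem:pairing} pairs all simplices whose two radii differ.
In this section, we sort the remaining simplices by their centers and pair all but at most one simplex per center and radius.

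\subsection{Simplices with Equal Radii}
\label{sec:4.1}

For $z\in\R^d$ and $t\in\R$, define
\begin{align*}
\eta&=\eta(z,t)=\{a\in A\mid z\in V^\chi_a,\ \pi_a(z)\le t\},\qquad \omega=\{a\in\eta\mid\pi_a(z)=t\},\\
F(z,t)&=\{\nu\subseteq\eta\mid z\in\conv(\nu\cap\omega)\}.
\end{align*}
In the language of \cite{CDES22}, $\eta$ consists of the points on an empty stack centered at $z$, and $\omega$ of those on the sphere with squared radius $t$.

\begin{lemma}
\label{lem:classes}
$F(z,t)$ is the set of simplices with $\cR(\nu)=R_\chi(\nu)=t$ and $y(\nu)=z$.
It is also the set of simplices $\nu\subseteq\eta$ with $(\cR(\nu),y(\nu))=(t,z)$.
\end{lemma}
\begin{proof}
Since $f_\nu$ has a unique minimizer, $R_\chi(\nu)=\cR(\nu)$ iff $y(\nu)\in V^\chi_\nu$.
Both claims now follow from \eqref{eq:center}.
\end{proof}

\subsection{Sweeping the Convex Combinations}
\label{sec:4.2}

If the points in $\omega$ are affinely dependent, then $z$ may be a convex combination of them in many ways, and $F(z,t)$ need not be an interval.
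We handle this by sweeping the polytope of all these combinations.
The result is a discrete Morse version of a known dichotomy: the complex of acyclic sets of an oriented matroid is contractible or homotopy equivalent to a sphere \cite{ERW02}.

\begin{lemma}
\label{lem:sweep}
If $z$ is a critical point of $A$ with value $t$ and index $k$, then $F(z,t)$ has a gradient with exactly one critical simplex, and its dimension is $k$.
Otherwise, $F(z,t)$ has a gradient without critical simplices.
\end{lemma}
\begin{proof}
Consider the affine space and the polytope
\[
L=\Big\{\lambda\in\R^\eta\ \Big|\ \sum\nolimits_a\lambda_a=1,\ \sum\nolimits_a\lambda_aa=z\Big\},\qquad
Q=\{\lambda\in L\mid\lambda\ge0,\ \lambda_a=0\text{ for }a\notin\omega\}.
\]
A set $\nu\subseteq\eta$ belongs to $F(z,t)$ iff some point of $Q$ vanishes on $\eta\setminus\nu$.
If $z$ is critical with value $t$, then $\eta=\omega=N_A(z)$, so $Q$ contains a point all of whose coordinates are positive.
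Conversely, suppose $Q$ contains such a point.
Then $\eta=\omega\ne\emptyset$, so no $a\in A$ has $\pi_a(z)<t$, for else the minimizer in its color class would lie in $\eta\setminus\omega$.
Hence $\eta=N_A(z)$, and $z$ is critical with value $t$.
In all other cases, either $Q$ and $F(z,t)$ are empty or, by convexity, some coordinate $c\in\eta$ vanishes on all of $Q$, and we toggle $c$.

\smallskip
Assume from now on that $z$ is critical with value $t$ and index $k$.
Then $m=\dim L=\#\eta-k-1$.
Choose numbers $\varepsilon_a>0$, for $a\in\eta$, such that
\begin{enumerate}[(a)]
\item for each $\mu\subseteq\eta$, the set $Q_\mu=\{\lambda\in Q\mid\lambda_a\le\varepsilon_a\text{ for }a\in\mu\}$ is non-empty iff some point of $Q$ vanishes on $\mu$;
\item the polytope $P=\{\lambda\in L\mid\lambda_a\ge\varepsilon_a\text{ for }a\in\eta\}$ is non-empty;
\item no point of $L$ satisfies more than $m$ of the equations $\lambda_a=\varepsilon_a$.
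\end{enumerate}
Condition (a) holds for all small numbers by compactness, and so does (b) because $Q$ has a positive point.
Condition (c) holds for almost all choices, because $L$ projects to a proper affine subspace on any $m+1$ coordinates.
By (a), the family $M=\{\mu\subseteq\eta\mid Q_\mu\ne\emptyset\}$, which includes the empty set, consists of the complements of the simplices in $F(z,t)$.
Complementation maps gradients to gradients, so we may work with $M$.

\smallskip
Let $q(\mu)$ be the lexicographically smallest point of $Q_\mu$, which is monotonic on $M$.
Consider a non-empty fiber, with value $q$.
If $q\notin P$, then $q_c<\varepsilon_c$ for some $c$.
For every $\mu$ in the fiber, $Q_{\mu\setminus\{c\}}$ and $Q_{\mu\cup\{c\}}$ agree near $q$, so by Lemma~\ref{lem:local} we can toggle $c$.

\smallskip
It remains to count the sets with $q(\mu)\in P$.
Let $q\in P$ and $Z=\{a\mid q_a=\varepsilon_a\}$.
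All coordinates of $q$ are positive, so $Q$ and $L$ agree near $q$.
By Lemma~\ref{lem:local}, $q(\mu)=q$ iff $\mu\subseteq Z$ and
\begin{equation}
\label{eq:cone}
\text{every vector $v$ parallel to $L$ with $v_a\le0$ for all $a\in\mu$ is lexicographically non-negative.}
\end{equation}
Applying \eqref{eq:cone} to $v$ and $-v$, we see that no non-zero vector parallel to $L$ vanishes on $\mu$.
Hence $\#\mu\ge m$, and (c) forces $\mu=Z$ and $\#\mu=m$.
For $\mu=Z$, substituting $-v$ for $v$ turns \eqref{eq:cone} into the statement that $q$ is the lexicographically largest point of $P$.
By (b), there is exactly one such point.
So exactly one $\mu\in M$ has $q(\mu)\in P$, and its complement has $\#\eta-m=k+1$ elements.
We conclude with (F2).
\end{proof}

\subsection{Proof of Optimality}
\label{sec:4.3}

We now assemble the pieces and get the main result of this paper.

\begin{theorem}
\label{thm:optimal}
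Let $A\subseteq\R^d$ be any finite set, with any weights and any coloring $\chi$.
The full simplex on $A$ has a gradient that preserves $\cR$ and $R_\chi$ and whose critical simplices are in bijection with the critical points of $A$.
A critical point with index $k$ and value $t$ corresponds to a $k$-simplex with $\cR=R_\chi=t$.
Among all gradients on $\Del(\chi)$ that preserve $R_\chi$, the restriction of this gradient has the minimum number of critical simplices in every dimension.
\end{theorem}
\begin{proof}
The map $(\cR,y,R_\chi)$ is monotonic in the lexicographic order.
On its fibers with $\cR<R_\chi$, we use the gradient of Lemma~\ref{lem:pairing} for an injective $\psi$; its pairs preserve $\cR$ and therefore $y$.
By Lemma~\ref{lem:classes}, the other fibers are the non-empty sets $F(z,t)$, on which we use Lemma~\ref{lem:sweep}.
By (F2), the union is a gradient, and it has the claimed critical simplices.
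It restricts to $\Del(\chi)$ because it preserves $R_\chi$.
For a simplex in $F(z,t)$, the first problem in \eqref{eq:radii} has value $t$ and minimizer $z$.
The critical simplices thus lie in different classes, and Lemma~\ref{lem:minimal} applies.
\end{proof}

Recall that a monotonic function is \emph{generalized discrete Morse} if the maximal intervals on which it is constant partition the complex.
While $R_\chi$ may fail to have this property, it suffices to break its ties.

\begin{corollary}
\label{cor:function}
Arbitrarily close to $R_\chi$, there is a generalized discrete Morse function on $\Del(\chi)$ that has every $\Alf_r(\chi)$ as a sublevel set, and whose singleton intervals are the critical simplices in Theorem~\ref{thm:optimal}.
\end{corollary}
\begin{proof}
Order the pairs and critical simplices as in (F3), and let $i(\nu)$ be the position of $\nu$.
For small $\delta>0$, the function $R_\chi+\delta i$ is monotonic, it keeps all strict inequalities between values of $R_\chi$, and its level sets are the pairs and the critical simplices.
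\end{proof}

\section{Gradients that Preserve Colors}
\label{sec:5}

The gradient in Theorem~\ref{thm:optimal} may pair a simplex inside a $\Gamma$-subcomplex with one outside.
In this section, we determine how many critical simplices it costs to avoid this for all $\Gamma$ at once.
Lemma~\ref{lem:pairing} already preserves colors, so only the sets $F(z,t)$ need a new treatment.

\subsection{Splitting an Interval by Color}
\label{sec:5.1}

Write $[\alpha,\beta]$ for the simplices that contain $\alpha$ and are contained in $\beta$.

\begin{lemma}
\label{lem:interval}
Let $\emptyset\ne\alpha\subseteq\beta\subseteq A$ and $\rho=\chi(\alpha)$.
Then $[\alpha,\beta]$ has a gradient that preserves colors and whose critical simplices are as follows.
If $\beta\cap A_\rho\ne\alpha$, there are none.
Otherwise, there is one for each $\tau$ with $\rho\subseteq\tau\subseteq\chi(\beta)$, and it has colors $\tau$ and dimension $\dim\alpha+\#(\tau\setminus\rho)$.
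\end{lemma}
\begin{proof}
In the first case, toggle a point of $(\beta\cap A_\rho)\setminus\alpha$.
In the second, pick a point $c_j\in\beta$ of color $j$ for each $j\in\chi(\beta)\setminus\rho$, and let $C$ be the set of these points.
The map $\nu\mapsto(\chi(\nu),\nu\setminus C)$ is monotonic with respect to inclusion in both components.
If $\nu\setminus C$ contains a point of some color $j\notin\rho$, we toggle $c_j$ in the fiber of $\nu$.
Every other fiber consists of a single simplex, $\alpha\cup\{c_j\mid j\in\tau\setminus\rho\}$.
\end{proof}

\subsection{Counting Critical Simplices}
\label{sec:5.2}

Let $D_d(n)$ be the maximum number of simplices in the Delaunay complex of $n$ generic weighted points in $\R^d$.
The Upper Bound Theorem \cite{McM70} gives $D_d(n)=O(n^{\lceil d/2\rceil})$ for fixed $d$, and Euler's formula gives $D_2(n)\le6n$.

\begin{theorem}
\label{thm:color}
Let $A\subseteq\R^d$ be any set of $n$ points, with any weights and any coloring $\chi\colon A\to\sigma$.
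The full simplex on $A$ has a gradient that preserves $\cR$, $R_\chi$, and colors, with the following properties.
\begin{enumerate}[(i)]
\item All critical simplices satisfy $\cR=R_\chi$, and their number is at most $\sum_{\emptyset\ne\rho\subseteq\sigma}2^{s+1-\#\rho}D_d(\#A_\rho)$.
This is $O(n^{\lceil d/2\rceil})$ for fixed $d$ and $s$, and at most $6\cdot3^s n$ for $d=2$.
\item If $A$ is generic, then the critical simplices are in bijection with the triples $(\rho,z,\tau)$ in which $\rho\subseteq\tau\subseteq\sigma$, the point $z$ is critical for $A_\rho$, with value $t$ and $\chi(N_{A_\rho}(z))=\rho$, and every color in $\tau$ has a point with $\pi_a(z)\le t$.
The corresponding simplex has colors $\tau$ and $R_\chi=t$, and its dimension is the index of $z$ plus $\#(\tau\setminus\rho)$.
No gradient on $\Del(\chi)$ that preserves $R_\chi$ and colors has fewer critical simplices in any dimension.
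\end{enumerate}
\end{theorem}
\begin{proof}
As in the proof of Theorem~\ref{thm:optimal}, it suffices to construct a gradient on each $F(z,t)$.
We subdivide these sets with the help of auxiliary generic weights, $w'$, and mark the corresponding functions with a prime.
If $A$ is generic, we take $w'=w$.
Otherwise, we take $w'$ close to $w$.
This is possible because almost all weights are generic: if $\pi'_a(z)$ is constant on a set with a non-trivial affine dependence $(u_a)$, then $\sum_a u_a(\|a\|^2-w'(a))=0$, so it suffices to avoid one hyperplane for each dependent subset of $A$.

\smallskip
If $|w-w'|\le\delta$, then $|\cR'-\cR|\le\delta$, and $f_\nu(x)\ge\cR(\nu)+\|x-y(\nu)\|^2$ implies $\|y'(\nu)-y(\nu)\|^2\le2\delta$.
For small $\delta$, we therefore have:
\begin{enumerate}[(a)]
\item two simplices with equal $(\cR',y')$ have equal $(\cR,y)$;
\item for all $a$ and $\nu$, if $\pi_a(y(\nu))-\cR(\nu)$ is non-zero, then $\pi'_a(y'(\nu))-\cR'(\nu)$ has the same sign.
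\end{enumerate}
Let $F'$ be a non-empty fiber of the monotonic map $(\cR',y')$ on $F(z,t)$, and let $(t',z')$ be its value.
By (a) and Lemma~\ref{lem:classes}, $F'$ consists of all simplices $\nu\subseteq\eta$ with this value.
The points with $\pi'_a(z')=t'$ are affinely independent, so exactly one subset of them, $\alpha$, contains $z'$ in the relative interior of its convex hull.
By \eqref{eq:center}, we get $F'=[\alpha,\beta]$ with $\beta=\{a\in\eta\mid\pi'_a(z')\le t'\}$.
We use the gradient of Lemma~\ref{lem:interval} on each such interval, and combine these gradients by (F2).

\smallskip
Suppose $F'$ contains a critical simplex, so that $\beta\cap A_\rho=\alpha$ for $\rho=\chi(\alpha)$.
By (b) applied to $\nu=\alpha$, every $a\in\alpha$ has $\pi_a(z)=t$.
Since $\alpha\subseteq\eta$, the minimum of $\pi_a(z)$ over each color in $\rho$ is $t$.
The points of $A_\rho\setminus\eta$ thus have $\pi_a(z)>t$, and by (b) they have $\pi'_a(z')>t'$.
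The points of $(A_\rho\cap\eta)\setminus\alpha$ satisfy the same inequality, because they are not in $\beta$.
Hence, for the weights $w'$, we have $\alpha=N_{A_\rho}(z')$, so $z'$ is a critical point of $A_\rho$ and $\alpha$ is a simplex in the Delaunay complex of $A_\rho$.
Since $\alpha\in F'$, different intervals give different simplices $\alpha$, and each interval contains at most $2^{s+1-\#\rho}$ critical simplices.
This proves (i), in which the planar bound uses $\sum_\rho2^{s+1-\#\rho}\#A_\rho=3^sn$.

\smallskip
In the generic case, $F'=F(z,t)=[\alpha,\eta]$, and $\chi(\eta)$ is the set of colors that have a point with $\pi_a(z)\le t$.
We have just seen that every critical simplex gives a triple as in (ii).
Conversely, if $z$ is critical for $A_\rho$, with value $t$ and $\chi(N_{A_\rho}(z))=\rho$, then $N_{A_\rho}(z)=\eta\cap A_\rho$, and by genericity this set is the minimum, $\alpha$, of $F(z,t)$.
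Lemma~\ref{lem:interval} now gives the bijection and the dimensions.
There is at most one critical simplex for each choice of $z$, $t$, and $\tau$, so minimality follows from Lemma~\ref{lem:minimal}.
\end{proof}

\noindent\emph{Remark.}
Place $n/2$ blue points on a horizontal line and $n/2$ orange points on a vertical line in $\R^2$.
Every blue domain meets every orange domain, so $\Del(\chi)$ has at least $n^2/4$ edges, and this persists under small perturbations.
At most $18n$ of its simplices are critical.

\subsection{The Size of a 6-pack}
\label{sec:5.3}

Let $\Gamma\subseteq\Delta$ be subcomplexes of the simplex on $\sigma$, and let $L\subseteq K$ be the corresponding subcomplexes of $\Del(\chi)$, filtered by $R_\chi$.
The $6$-pack consists of the persistence diagrams of $L$, $K$, and $(K,L)$, and of the kernel, image, and cokernel \cite{CEHM09} of the map $\Hg(L)\to\Hg(K)$, all with field coefficients.
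We count the points off the diagonal, in all dimensions together.

\begin{corollary}
\label{cor:sixpack}
For all $\Gamma\subseteq\Delta$, each diagram in the $6$-pack has at most as many points as the gradient in Theorem~\ref{thm:color} has critical simplices.
For fixed $d$ and $s$, this number is $O(n^{\lceil d/2\rceil})$.
\end{corollary}
\begin{proof}
Refine the filtration as in the proof of Corollary~\ref{cor:function}, so that each step adds one pair or one critical simplex.
This does not decrease the number of points in any diagram.
Let $L_i\subseteq K_i$ be the complexes after $i$ steps.
Since the gradient preserves colors, a pair changes each of the two complexes by an elementary expansion or not at all, so it induces isomorphisms in all six modules.

\smallskip
A critical simplex causes at most one birth in each of $\Hg(L_i)$, $\Hg(K_i)$, and $\Hg(K_i,L_i)$.
The same holds for the image and the cokernel, which are quotients of the first two.
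The number of births in the kernel is at most the number of births in $\Hg(L_i)$ plus the number of deaths in $\Hg(K_i)$.
Indeed, modulo the old kernel, an old class that newly enters the kernel maps injectively to a class that dies in $\Hg(K_i)$.
This sum is at most $1$, because a simplex that completes a cycle in $L_i$ also completes one in $K_i$.
\end{proof}

\noindent\emph{Remark.}
Edelsbrunner and Pach \cite{EdPa24} construct, for every fixed $d$, sets of $n$ points in $\R^d$ whose \v{C}ech complex has a Betti number $\Omega(n^{\lceil d/2\rceil})$ for some radius.
By Theorem~\ref{thm:uniform}, the same holds for $\Alf_r(\chi)$ and every coloring.
The order of magnitude in Theorem~\ref{thm:color} and Corollary~\ref{cor:sixpack} is therefore tight.

\section{Discussion}
\label{sec:6}

We have shown that neither the existence of an optimal gradient for the chromatic radius function nor any of the collapses in \eqref{eq:diagram} depends on general position.
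Two questions remain open.
\smallskip
\begin{itemize}
\item Find the \textbf{exact minimum for gradients that preserve colors} when the points are not generic.
For such sets, Theorem~\ref{thm:color} gives the right worst-case order, but we do not claim that its gradient is minimal for each individual set.
\item Turn the gradients into an \textbf{algorithm for the $6$-pack} that avoids the chromatic Delaunay complex.
For generic sets, the critical simplices can be found from the ordinary Delaunay complexes of the sets $A_\rho$ and nearest neighbor queries, but we have no comparable method for the boundary maps between them.
Can the $6$-pack of a planar set with a constant number of colors be computed in near-linear time?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Arn24}
C. Arnal.
The distance function to a finite set is a topological Morse function.
arXiv:2407.15578, 2024.

\bibitem{AtLi15}
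D. Attali and A. Lieutier.
Geometry-driven collapses for converting a \v{C}ech complex into a triangulation of a nicely triangulable shape.
\emph{Discrete Comput. Geom.} 54 (2015), 798--825.

\bibitem{BaEd17}
U. Bauer and H. Edelsbrunner.
The Morse theory of \v{C}ech and Delaunay complexes.
\emph{Trans. Amer. Math. Soc.} 369 (2017), 3741--3762.

\bibitem{BCDES22}
R. Biswas, S. Cultrera di Montesano, O. Draganov, H. Edelsbrunner and M. Saghafian.
On the size of chromatic Delaunay mosaics.
arXiv:2212.03121, 2022.

\bibitem{CFS19}
A. Chen, F. Frick and A. Shiu.
Neural codes, decidability, and a new local obstruction to convexity.
\emph{SIAM J. Appl. Algebra Geom.} 3 (2019), 44--66.

\bibitem{CEHM09}
D. Cohen-Steiner, H. Edelsbrunner, J. Harer and D. Morozov.
Persistent homology for kernels, images, and cokernels.
In \emph{Proc. 20th ACM--SIAM Sympos. Discrete Alg.}, 2009, 1011--1020.

\bibitem{CDES22}
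S. Cultrera di Montesano, O. Draganov, H. Edelsbrunner and M. Saghafian.
Chromatic alpha complexes.
\emph{Found. Data Sci.} 8 (2026). Numbering refers to arXiv:2212.03128.

\bibitem{deS08}
V. de Silva.
A weak characterisation of the Delaunay triangulation.
\emph{Geom. Dedicata} 135 (2008), 39--64.

\bibitem{ERW02}
P.H. Edelman, V. Reiner and V. Welker.
Convex, acyclic, and free sets of an oriented matroid.
\emph{Discrete Comput. Geom.} 27 (2002), 99--116.

\bibitem{EdPa24}
H. Edelsbrunner and J. Pach.
Maximum Betti numbers of \v{C}ech complexes.
In \emph{Proc. 40th Internat. Sympos. Comput. Geom.}, 2024.

\bibitem{For98}
R. Forman.
Morse theory for cell complexes.
\emph{Adv. Math.} 134 (1998), 90--145.

\bibitem{JeNo21}
R.A. Jeffs and I. Novik.
Convex union representability and convex codes.
\emph{Int. Math. Res. Not.} (2021); arXiv:1808.03992.

\bibitem{Koz08}
D. Kozlov.
\emph{Combinatorial Algebraic Topology.}
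Springer, Berlin, 2008.

\bibitem{McM70}
P. McMullen.
The maximum numbers of faces of a convex polytope.
\emph{Mathematika} 17 (1970), 179--184.

\bibitem{NCBJ24}
A. Natarajan, T. Chaplin, A. Brown and M.-J. Jimenez.
Morse theory for chromatic Delaunay triangulations.
arXiv:2405.19303, version of September 2025.

\bibitem{ReBo23}
Y. Reani and O. Bobrowski.
A coupled alpha complex.
\emph{J. Comput. Geom.} 14 (2023); arXiv:2105.08113.

\bibitem{Weg75}
G. Wegner.
$d$-collapsing and nerves of families of convex sets.
\emph{Arch. Math.} 26 (1975), 317--321.

\end{thebibliography}

\end{document}
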